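\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\GA}{{\rm GA}}
\newcommand{\TA}{{\rm TA}}
\newcommand{\EA}{{\rm EA}}
\newcommand{\Af}{{\rm Aff}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\E}{{\rm E}}
\newcommand{\Mat}{{\rm Mat}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{\mathbb{A}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Ik}{\mathbb{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\el}[2]{[\,#1\mapsto #1+#2\,]}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

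\title{Every polynomial automorphism is stably a specialization of a tame automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be a polynomial automorphism of affine $n$-space over any field. We construct a tame automorphism in $4n^2+3n+3$ variables which fixes $2n$ of them, and which becomes $(\phi,\id)$ when these are set to zero. Thus, in characteristic zero, the affine maps and any one non-affine automorphism generate all polynomial automorphisms, provided that one may add and delete dummy variables and specialize fixed variables. Over an arbitrary commutative ring, we determine the stable specializations of products of elementary automorphisms with integer coefficients. We also answer Connell's question on the normality of the stable tame group affirmatively for families whose fibres are stably tame outside a set of large codimension.
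\end{abstract}

\section{Introduction}

In what follows $\Ik$ is a field, whose characteristic is arbitrary unless we say otherwise. We write $\GA_n(\Ik)$ for the polynomial automorphism group of $\A^n_\Ik$, and $\Af_n(\Ik)\subset\TA_n(\Ik)$ for its affine and tame subgroups (definitions are recalled in Section~\ref{s:general}). Our subject is the problem of generating all polynomial automorphisms from the affine ones and as little else as possible.

Every automorphism of the plane is tame \cite{Jung,Kulk}. For $n\ge3$ and in characteristic zero, Derksen showed that $\Af_n(\Ik)$ and the single map $(x_1+x_2^2,x_2,\ldots,x_n)$ generate $\TA_n(\Ik)$ (see \cite[Theorem 5.2.1]{vdE}). Bodnarchuk \cite{Bodnarchuk} found many other maps with this property. Edo and Lewis \cite{EL} then exhibited a non-affine tame automorphism of $\A^3$ without it, so $\Af_3(\Ik)$ is not maximal in $\TA_3(\Ik)$. Kuroda \cite{Kuroda} proved that, in characteristic zero, this phenomenon disappears when a variable is added: for every non-affine $\beta\in\GA_n(\Ik)$, the group $\langle\Af_{n+1}(\Ik),\beta\rangle$ contains $\TA_n(\Ik)$.

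There remains the gap between $\TA_n(\Ik)$ and $\GA_n(\Ik)$. Nagata's automorphism of $\A^3$ is not tame, by Shestakov and Umirbaev \cite{SU} in characteristic zero and by Kuroda \cite{KurodaP} in characteristic at least $7$. Here too, adding variables helps. Call $\phi$ \emph{stably tame} if $(\phi,\id)$ is tame in some higher dimension, that is, if $\phi$ lies in $\TA_\infty(\Ik)=\bigcup_n\TA_n(\Ik)$. Smith \cite{Smith} showed that Nagata's automorphism is stably tame. Berson, van den Essen and Wright \cite{BEW} proved that an automorphism over a regular ring is stably tame if it is so over every residue field. This covers all automorphisms which change only two variables. Such results lead to the following well known problem, whose second part goes back to Connell \cite{Connell} (see \cite[Section 3]{BEW}).

\begin{question}\label{Q}
Is every polynomial automorphism stably tame? Is $\TA_\infty(\Ik)$ at least a normal subgroup of $\GA_\infty(\Ik)=\bigcup_n\GA_n(\Ik)$?
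\end{question}

The positive results that we know of all concern automorphisms of a special form. We prove that one more operation suffices to reach \emph{every} automorphism.

\begin{definition}
Suppose that $\Phi=(\Phi_1,\ldots,\Phi_m,v_1,\ldots,v_r)$ is an automorphism in the variables $x_1,\ldots,x_m,v_1,\ldots,v_r$, so that $\Phi$ fixes each $v_i$. The automorphism $\Phi_a$ in $x_1,\ldots,x_m$ obtained by substituting constants $a=(a_1,\ldots,a_r)$ for $v$ is a \emph{specialization}, or a \emph{fibre}, of $\Phi$.
\end{definition}

\noindent{\bf Main Theorem.} \textit{Let $n\ge1$ and $N=4n^2+3n+3$. For every $\phi\in\GA_n(\Ik)$ there is a tame automorphism $\Phi\in\TA_N(\Ik)$ which fixes the last $2n$ variables, and whose specialization at $0$ is $(\phi,x_{n+1},\ldots,x_{N-2n})$.}

\begin{remark}
Two weaker statements are easy. First, $\phi$ is the restriction of a tame automorphism to a linear subspace. This is a simple case of the extension theorems of \cite{Kaliman,Srinivas}, but the extension does not fix the transverse variables. Second, $\phi$ is stably a member of a family whose general members are tame (see Lemma~\ref{lem:lift}, and \cite{EP} for unstable examples), but this does not make the family itself tame. The Main Theorem provides both properties at once, with $N$ independent of the degree of $\phi$. The elementary factors of $\Phi$ do move the last $2n$ variables; only their product fixes them.
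\end{remark}

In contrast with the theorem of Edo and Lewis, the affine groups are therefore maximal up to stabilization and specialization, and they are so in the full automorphism groups.

\begin{corollary}\label{cor:max}
Suppose that $\Ik$ has characteristic zero. For each $n\ge 1$ let $G_n$ be a group with $\Af_n(\Ik)\subset G_n\subset\GA_n(\Ik)$. Assume that
\begin{enumerate}
\item $\phi\in G_n$ if and only if $(\phi,x_{n+1})\in G_{n+1}$;
\item if $\Phi\in G_{n+1}$ fixes $x_{n+1}$, then $\Phi_0\in G_n$.
\end{enumerate}
Then either $G_n=\Af_n(\Ik)$ for all $n$, or $G_n=\GA_n(\Ik)$ for all $n$.
\end{corollary}

Over a general ring, the class of the Jacobian matrix in $K_1$ is an obstruction. It is the only one, and integer coefficients always suffice.

\begin{theorem}\label{thm:rings}
Let $R$ be a commutative ring and $\phi\in\GA_n(R)$. The following are equivalent.
\begin{enumerate}
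\item The Jacobian matrix $J\phi$, enlarged by an identity block, is a product of elementary matrices over $R[x_1,\ldots,x_n]$.
\item There is a product of elementary automorphisms over $\IZ$ which fixes some variables $v$, and which becomes $(\phi,\id)$ when suitable elements of $R$ are substituted for $v$.
\end{enumerate}
\end{theorem}

Our last result concerns Connell's question. Unlike the criterion of \cite{BEW}, it allows fibres about whose stable tameness nothing is known. We write $\kappa(\fp)$ for the residue field of a prime $\fp$.

\begin{theorem}\label{thm:codim}
Suppose that $\Ik$ has characteristic zero. Let $\Psi\in\GA_\infty(\Ik[s_1,\ldots,s_m])$, let $n\ge1$, and let $Z\subset\Spec\Ik[s_1,\ldots,s_m]$ be closed of codimension greater than $4n$. Assume that the fibre $\Psi_\fp$ is stably tame over $\kappa(\fp)$ for $\fp\notin Z$, and that
$$\Psi_\fp\in\TA_\infty(\kappa(\fp))\,\GA_n(\kappa(\fp))\,\TA_\infty(\kappa(\fp))\quad\text{for }\fp\in Z.$$
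Then $\Psi$, viewed as an automorphism over $\Ik$, normalizes $\TA_\infty(\Ik)$.
\end{theorem}

Every automorphism occurs stably as an exceptional fibre of such a family. Commutators of such families, and exponential automorphisms of this type, are stably tame (Corollary~\ref{cor:exp}). We do not decide Question~\ref{Q} itself, but we show that its first part is equivalent to the invariance of stable tameness under specialization (Corollary~\ref{cor:equiv}).

Section~\ref{s:general} contains definitions, the results that we quote, and three lemmas. In Section~\ref{s:notations} we attach to $\phi$ an auxiliary automorphism $\psi$. Section~\ref{s:main} gives the key property of $\psi$ (Theorem~\ref{thm:key}) and derives the results above from it. These two sections rely on three propositions, which are proved in Section~\ref{s:props}.

\section{General definitions}\label{s:general}

\subsection{Polynomial automorphisms}

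Let $R$ be a commutative ring. Elements of $\GA_n(R)$ are invertible polynomial maps, and $\phi\psi$ means $\phi\circ\psi$. If $z$ is one of the variables and $f$ is a polynomial in the others, then $\el{z}{f}$ is the \emph{elementary} automorphism which adds $f$ to $z$ and fixes the remaining variables. We use the same notation for a vector or a matrix of variables.
\begin{itemize}
\item $\EA_n(R)$ is the group generated by the elementary automorphisms.
\item $\Af_n(R)$ is generated by $\GL_n(R)$ and the translations.
\item $\TA_n(R)=\langle\GL_n(R),\EA_n(R)\rangle$ is the \emph{tame} group.
\end{itemize}
We identify $\phi$ with $(\phi,\id)$ when convenient, and the subscript $\infty$ denotes the union over $n$. An element $\Phi$ of $\GA_m(R[v])$ is the same thing as an automorphism over $R$ which fixes the variables $v$. Its fibre $\Phi_\fp$ at a prime $\fp$ of $R[v]$ is its image in $\GA_m(\kappa(\fp))$.

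\subsection{Quoted results}

We write $e_i$ for the standard column vectors and $e_{ij}(f)=1+fe_ie_j^T$, $i\ne j$, for the elementary matrices. They generate $\E_r(R)$. For an ideal $I$, the group $\E_r(R,I)$ is the normal subgroup of $\E_r(R)$ generated by the $e_{ij}(f)$ with $f\in I$.
\begin{itemize}
\item \textbf{Suslin's theorem} \cite{Suslin}. If $R$ is a polynomial ring over a field or over $\IZ$ and $r\ge3$, then $\SL_r(R)=\E_r(R)$. In particular $\TA_\infty(\Ik[v])\subset\TA_\infty(\Ik)$.
\item \textbf{Tits's theorem} (\cite{Tits}; see \cite[Theorem 3]{Nica}). For $r\ge3$, every element of $\E_r(R,I^2)$ is a product of matrices $e_{ij}(f)$ with $f\in I$.
\item \textbf{The pointwise criterion} \cite[Theorem 4.12]{BEW}. If $\Phi\in\GA_m(\Ik[v_1,\ldots,v_r])$ and $\Phi_\fp$ is stably tame over $\kappa(\fp)$ for every prime $\fp$, then $\Phi$ is stably tame over $\Ik[v]$, and hence over $\Ik$.
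\end{itemize}
The last of these is needed only for Theorem~\ref{thm:codim} and the results attached to it.

\subsection{Three lemmas}

The first lemma is Smith's commutator formula \cite{Smith}.

\begin{lemma}\label{lem:smith}
Let $(z,q)\mapsto\rho_z(q)$ be an action of the additive group on $\A^m_R$, and let $h$ be an invariant polynomial. Put $\hat\rho(q,z)=(\rho_z(q),z)$ and $\sigma=\el{z}{h(q)}$. Then
$$\hat\rho^{-1}\sigma^{-1}\hat\rho\,\sigma(q,z)=(\rho_{h(q)}(q),z).$$
In particular, if $\hat\rho\in\EA_{m+k}(R)$ for some $k\ge 1$, then $\rho_h\colon q\mapsto\rho_{h(q)}(q)$ lies in $\EA_{m+k}(R)$.
\end{lemma}

\begin{proof}
Since $h$ is invariant, $\sigma^{-1}\hat\rho\sigma(q,z)=(\rho_{z+h(q)}(q),z)$.
\end{proof}

The second extends a classical construction of plane automorphisms (see \cite{EEM}) to several variables.

\begin{lemma}\label{lem:lift}
Let $f\in R$ and $\phi\in\GA_n(R/f)$. There is $\tilde\phi\in\GA_{2n}(R)$ whose image over $R_f$ lies in $\EA_{2n}(R_f)$, and whose image over $R/f$ is $\phi\mu$, where
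$$\mu(x,u)=\bigl(x,\ J\phi(x)^{-1}u+c(x)\bigr)$$
for some polynomial vector $c$.
\end{lemma}

\begin{proof}
Lift $\phi$ and $\phi^{-1}$ to polynomial maps $g$ and $h$ over $R$. The map
$$\vartheta(x,w)=\bigl(g(x)+w,\ h(g(x)+w)-x\bigr)$$
lies in $\EA_{2n}(R)$: add $g(x)$ to $w$, subtract $h(w)$ from $x$, and apply $(x,w)\mapsto(w,-x)$. Its inverse is $(h(x)-w,\ x-g(h(x)-w))$. Write $h(g(x))=x+fc(x)$ and $h(x+w)=h(x)+H(x,w)w$, and set
$$\tilde\phi(x,u)=\bigl(g(x)+fu,\ c(x)+H(g(x),fu)u\bigr).$$
This has the required form modulo $f$. With $\lambda(x,u)=(x,fu)$ we have $\lambda\tilde\phi=\vartheta\lambda$, which gives the assertion over $R_f$.

In the same way there is a polynomial map $\chi$ with $\lambda\chi=\vartheta^{-1}\lambda$, and it is an inverse of $\tilde\phi$ modulo $\Ann(f)$. The inverses modulo $f$ and modulo $\Ann(f)$ agree modulo the sum of these ideals, so $\tilde\phi$ is invertible modulo $(f)\cap\Ann(f)$. This ideal has square zero, hence $\tilde\phi$ is invertible.
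\end{proof}

Let $\cN(\Ik)$ be the normalizer of $\TA_\infty(\Ik)$ in $\GA_\infty(\Ik)$.

\begin{lemma}\label{lem:normal}
Let $\Psi\in\GA_m(\Ik)$ and let $t$ be a new variable. If $\Psi^{-1}\el{x_i}{t}\Psi$ is stably tame for $i=1,\ldots,m$, then $\Psi\in\cN(\Ik)$. Moreover, $\cN(\Ik)/\TA_\infty(\Ik)$ is abelian.
\end{lemma}

\begin{proof}
Put $T=\TA_\infty(\Ik)$ and $H=T\cap\Psi T\Psi^{-1}$. For every new variable $t$, the group $H$ contains the $\el{x_i}{t}$, all $\el{t}{g}$, and the scalings of $t$. By Lemma~\ref{lem:smith} it contains every $\el{x_i}{g}$ as well. So $H=T$, that is, $\Psi^{-1}T\Psi\subset T$.

Let $\Psi'=\sigma\Psi\sigma^{-1}$ be a copy of $\Psi$ in new variables, where $\sigma$ is a permutation. Then $\Psi^{-1}\Psi'=(\Psi^{-1}\sigma\Psi)\sigma^{-1}\in T$, and so $\Psi\Psi'^{-1}\in T$ since the two copies commute. Given $\tau\in T$, we can choose $\Psi'$ to commute with $\tau$. Then $\Psi\tau\Psi^{-1}$ is the conjugate of $\tau$ by $\Psi\Psi'^{-1}$, and lies in $T$. Thus $\Psi\in\cN(\Ik)$. Finally, any two elements of $\cN(\Ik)$ are congruent modulo $T$ to copies in disjoint sets of variables, and these commute.
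\end{proof}

\section{Notations}\label{s:notations}

Let $A$ be a polynomial ring in finitely many variables, possibly none, over a field or over $\IZ$. We fix integers $n\ge2$ and $r\ge2n$, and an automorphism $\phi\in\GA_n(A)$ with $\det J\phi=1$. For a vector $d$ of length $r$, we write $\bar d$ for the vector of its first $n$ entries.

\subsection{The automorphism $\theta$}

Let $x$ and $w$ be vectors of $n$ and $r$ variables. Define $\theta=(\theta_1,\theta_2)$ by
\begin{align*}
\theta_1(x,w)&=\phi(x)+\bar w,\\
\theta_2(x,w)&=\bigl(\phi^{-1}(\phi(x)+\bar w)-x,\ w_{n+1},\ldots,w_r\bigr).
\end{align*}
As in Lemma~\ref{lem:lift}, $\theta\in\EA_{n+r}(A)$. Also $\theta(x,0)=(\phi(x),0)$. Choose an $r\times r$ polynomial matrix $C(x,d)$ such that
$$C(x,d)\,d=\bigl(\phi(x)-\phi(x-\bar d),\ d_{n+1},\ldots,d_r\bigr).$$
For $p=(x,w)$ we then have
\begin{equation}\label{eq:eta}
\eta_d(p):=\theta^{-1}\bigl(\theta(p)+(0,d)\bigr)=\bigl(x-\bar d,\ w+C(x,d)d\bigr).
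\end{equation}
Indeed, replacing $p$ by the right side leaves $\theta_1$ unchanged and adds $d$ to $\theta_2$.

By Proposition~\ref{prop:M} below, we may fix a matrix $M$ such that
\begin{equation}\label{eq:M}
M\in\E_r(A[x,w]),\qquad \theta_2(x,w)=M(x,w)\,w.
\end{equation}
If $p,q\in R^{n+r}$ are congruent modulo an ideal $I$ of an $A$-algebra $R$, then
\begin{equation}\label{eq:rel}
M(q)^{-1}M(p)\in\E_r(R,I),
\end{equation}
because corresponding elementary factors of $M(p)$ and $M(q)$ have the same image in $\E_r(R)/\E_r(R,I)$.

\subsection{The automorphism $\psi$}

Let $U$ be an $r\times r$ matrix of variables and $v$ a column of $r$ variables. Set
$$\pi(x,U,v)=(x,Uv),\qquad \psi(x,U,v)=\bigl(\theta_1(x,Uv),\ M(x,Uv)\,U,\ v\bigr).$$
By \eqref{eq:M} we have $\pi\psi=\theta\pi$. It follows that $\psi$ is an automorphism: if $q=(x',w')=\theta^{-1}(x,Uv)$, then
\begin{equation}\label{eq:inv}
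\psi^{-1}(x,U,v)=\bigl(x',\ M(q)^{-1}U,\ v\bigr).
\end{equation}
Note that $\psi$ fixes both $v$ and the polynomial $F=\det U$.

\begin{lemma}\label{lem:fibres}
We have $\psi_0=\phi\nu$ with $\nu\in\EA_{n+r^2}(A)$. If $B$ is an $A$-algebra and $a=ge_1$ with $g\in\E_r(B)$, then $\psi_a\in\EA_{n+r^2}(B)$. This applies to every nonzero vector $a$ with entries in a subfield of $B$.
\end{lemma}

\begin{proof}
Take $\nu(x,U)=(x,M(x,0)U)$. The substitution $U\mapsto Ug$ conjugates $\psi_a$ to $\psi_{e_1}$. If $w$ denotes the first column of $U$, then $\psi_{e_1}$ multiplies the other columns by $M(x,w)$ and then applies $\theta$ to $(x,w)$. Both steps are products of elementary automorphisms.
\end{proof}

\subsection{The group $\cH$}

We use one more variable $y$, and keep two further variables in reserve. The total number of variables is $N=n+r^2+r+3$. Let $\cH$ be the group of those $\tau\in\EA_{N-2}(A)$, in the variables $x,U,v,y$, for which
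$$\psi^{-1}\tau\psi\in\EA_N(A).$$
Clearly $\el{y}{g}\in\cH$ for every $g\in A[U]$.

\section{Main results}\label{s:main}

Over a field, every fibre of $\psi$ is tame except possibly the one at $v=0$. Our key result says that this exceptional fibre can be moved at the cost of a tame automorphism. The reason is that the equation $w=Uv$ can be solved in two ways. Where $v\neq0$ it can be solved for a column of $U$, which gave Lemma~\ref{lem:fibres}. Where $F\ne0$ it can be solved for $v$, and this second open set meets the exceptional fibre.

\begin{theorem}\label{thm:key}
For all $Y\in\Mat_r(A)$ and $a\in A^r$, the translations $\el{U}{Y}$ and $\el{v}{a}$ belong to $\cH$.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:U}. By Proposition~\ref{prop:v}, $\cH$ contains $\el{v}{yF\adj(U)e_j}$ for each $j$. Taking the commutator with $\el{y}{g}$ as in Lemma~\ref{lem:smith}, we get
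$$\el{v}{gF\adj(U)e_j}\in\cH\quad\text{for all }g\in A[U].$$
Fix $i$ and $h\in A[U]$. Take $g=hU_{ji}$ and compose these maps for $j=1,\ldots,r$. Since $\adj(U)Ue_i=Fe_i$, the result is $\el{v_i}{hF^2}$. So $F^2$ lies in the ideal
$$I=\{g\in A[U]\ |\ \el{v_i}{gh}\in\cH\text{ for all }h\in A[U]\}.$$
By the first assertion, $I$ is invariant under the substitutions $U\mapsto U+Y$, and so is $\sqrt I$. Hence $\sqrt I$ is stable under the operators $\Delta_kg=g(U+e_ke_k^T)-g(U)$. Now $F\in\sqrt I$ and $\Delta_1\cdots\Delta_rF=1$. Therefore $I=A[U]$, which proves the second assertion.
\end{proof}

\begin{corollary}\label{cor:fibre}
There is $\Phi\in\EA_N(A)$ which fixes $v$ and satisfies $\Phi_0=(\phi,\id)$.
\end{corollary}

\begin{proof}
Let $\tau=\el{v}{e_1}$. By Theorem~\ref{thm:key}, the commutator $\tau^{-1}\psi^{-1}\tau\psi$ lies in $\EA_N(A)$. It fixes $v$, and its fibre at $a$ is $\psi_{a+e_1}^{-1}\psi_a$. By Lemma~\ref{lem:fibres}, we can take
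$$\Phi=\psi_{e_1}\,(\tau^{-1}\psi^{-1}\tau\psi)\,\nu^{-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $n=1$, then $\phi$ is affine and we take $\Phi=(\phi,\id)$. Otherwise, after composing with a linear map, we may assume that $\det J\phi=1$. Apply Corollary~\ref{cor:fibre} with $A=\Ik$ and $r=2n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Suppose that some $G_m$ contains a non-affine element, so that $m\ge2$. By \cite[Corollary 2.4]{Kuroda}, $G_{m+1}$ contains $\el{x_1}{x_2^2}$. Derksen's theorem gives $G_N\supset\TA_N(\Ik)$ for $N>m$, and then for all $N$ by the first assumption. The Main Theorem and the two assumptions now give $G_n=\GA_n(\Ik)$ for all $n$.
\end{proof}

\begin{corollary}\label{cor:equiv}
Every polynomial automorphism over $\Ik$ is stably tame if and only if, for every tame automorphism $\Phi$ over $\Ik$ which fixes a variable, the specialization of that variable to $0$ is stably tame.
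\end{corollary}

\begin{proof}
For the nontrivial direction, specialize the $2n$ variables in the Main Theorem one at a time, adding dummy variables at each step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Let $\Phi$ be as in (2). By the chain rule, $J\Phi$ is a product of elementary matrices. It is block triangular, and its diagonal blocks are the Jacobian matrix of $\Phi$ over $\IZ[v]$ and an identity matrix. Specializing $v$, and setting the dummy variables to zero, gives (1).

Assume (1). Passing to a finitely generated subring, we may suppose that $R=\IZ[s]/(f_1,\ldots,f_k)$, where $s$ is a finite set of variables. Starting with $\phi_k=\phi$, Lemma~\ref{lem:lift} produces automorphisms $\phi_j$ over $\IZ[s]/(f_1,\ldots,f_j)$ such that $\phi_{j-1}\equiv\phi_j\mu_j$ modulo $f_j$.

We claim that the image of each $\phi_j$ over $R$ lies in $\phi\,\EA_\infty(R)$. If this holds for $j$, then the Jacobian matrix of that image is stably elementary. So the image of $\mu_j$ lies in $\EA_\infty(R)$, and the claim holds for $j-1$.

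Elementary automorphisms lift from $R$ to $\IZ[s]$. Hence some $(\phi,\id)$, in at least two variables, lifts to an automorphism $\phi'$ over $\IZ[s]$. Its Jacobian determinant is $\pm1$ and maps to $1$ in $R$. If it is $-1$, then $-1=1$ in $R$, and we change the sign of a component of $\phi'$. Now apply Corollary~\ref{cor:fibre} to $\phi'$, with $A=\IZ[s]$. The resulting automorphism is a product of elementary automorphisms over $\IZ$, it fixes $s$ and $v$, and it specializes to $(\phi,\id)$.
\end{proof}

We turn to the normalizer.

\begin{corollary}\label{cor:normal}
Let $A=\Ik[s]$, where $s$ is a finite set of variables. Then $\psi\in\cN(\Ik)$.
\end{corollary}

\begin{proof}
Let $H$ be the group of stably tame $\tau$ over $\Ik$ such that $\psi^{-1}\tau\psi$ is stably tame, and let $t$ be a new variable. Theorem~\ref{thm:key}, applied over $A[t]$, shows that $H$ contains $\el{U_{ij}}{t}$, $\el{v_i}{t}$ and $\el{v_1}{1}$.

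Let $z$ be one of the variables $s$ or $x$, and let $\tau=\el{z}{tv_1}$. Regard $\psi^{-1}\tau\psi$ as an automorphism over $\Ik[v]$. Its fibre at $v=0$ is the identity. Its fibre at any other prime $\fp$ is tame, by Lemma~\ref{lem:fibres} with $B=\kappa(\fp)[s]$. So $\tau\in H$ by the pointwise criterion. The commutator with $\el{v_1}{1}$ gives $\el{z}{t}\in H$, and Lemma~\ref{lem:normal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
If $Z$ is empty, the pointwise criterion applies.

Suppose next that $Z$ is finite and nonempty, so that $m>4n$. A general linear form generates the reduced coordinate ring of $Z$. After a tame change of the variables $s$, which does not affect the conclusion, we may therefore assume that
$$Z=\{f(s_1)=0,\ v=0\},\qquad v=(s_2,\ldots,s_m),$$
with $f$ squarefree. For $\fp\in Z$ write $\Psi_\fp=\alpha_\fp\phi_\fp\beta_\fp$ with $\phi_\fp\in\GA_n(\kappa(\fp))$. By absorbing scalings of $x_1$ into $\phi_\fp$, we may take $\alpha_\fp,\beta_\fp\in\EA_\infty(\kappa(\fp))$. By the Chinese remainder theorem, these are the fibres of two elements of $\EA_\infty(\Ik[s_1])$. Multiplying $\Psi$ by their inverses, we arrange that $\Psi_\fp=\phi_\fp$ for all $\fp\in Z$.

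The $\phi_\fp$ form an element of $\GA_n(\Ik[s_1]/f)$. Let $\tilde\phi\in\GA_{2n}(\Ik[s_1])$ be given by Lemma~\ref{lem:lift}; it has Jacobian determinant $1$. Construct $\psi$ from $\tilde\phi$, with $A=\Ik[s_1]$ and $r=m-1\ge4n$. By Lemmas~\ref{lem:lift} and~\ref{lem:fibres} and Suslin's theorem, $\psi_\fp$ is tame for $\fp\notin Z$, and $\phi_\fp^{-1}\psi_\fp$ is stably tame for $\fp\in Z$. Thus all fibres of $\Psi^{-1}\psi$ are stably tame, and $\Psi^{-1}\psi\in\TA_\infty(\Ik)$. Corollary~\ref{cor:normal} gives $\Psi\in\cN(\Ik)$.

In general, let $e=\dim Z$, and let $\ell\colon\A^m\to\A^e$ be a linear projection which is finite on $Z$. Let $t$ be a new variable. Take $\tau=\el{x_i}{t}$, or $\tau=\el{s}{ta}$ with $a\in\ker\ell$. Then $\Psi^{-1}\tau\Psi$ is an automorphism over $\Ik[\ell_1,\ldots,\ell_e]$. Over each residue field $L$ of this ring, $\Psi$ is a family on $\A^{m-e}_L$ with a finite exceptional set, so it lies in $\cN(L)$ by the cases already treated. Hence all fibres of $\Psi^{-1}\tau\Psi$ are stably tame, and so is $\Psi^{-1}\tau\Psi$.

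A general projection is finite on $Z$, so the kernels of the admissible $\ell$ span $\Ik^m$. Lemma~\ref{lem:normal} now completes the proof.
\end{proof}

\begin{corollary}\label{cor:exp}
Suppose that $\Ik$ has characteristic zero. The commutator of two automorphisms satisfying the hypotheses of Theorem~\ref{thm:codim} is stably tame over $\Ik$. If $D$ is a locally nilpotent $\Ik[s]$-derivation of $\Ik[s][x]$ and $\Psi(x,t)=(\exp(tD)x,\,t)$ satisfies these hypotheses, then $\exp D$ is stably tame over $\Ik$.
\end{corollary}

\begin{proof}
The first assertion holds because $\cN(\Ik)/\TA_\infty(\Ik)$ is abelian. For the second, $\exp D=\Psi^{-1}\tau^{-1}\Psi\tau$ with $\tau=\el{t}{1}$.
\end{proof}

\section{Proofs of the three propositions}\label{s:props}

We first construct the matrix $M$. We then conjugate two kinds of automorphisms by $\psi$. In both cases \eqref{eq:eta} lets us split off a triangular factor. What remains fixes $x$ and $w=Uv$, and we decompose it by means of Lemma~\ref{lem:smith}.

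\subsection{The matrix $M$}

It is clear that $\theta_2=Mw$ for some matrix $M$. The difficulty is to make $M$ invertible, and this is where we need $r\ge2n$. The argument is a patching in the manner of Quillen \cite{Quillen}.

\begin{proposition}\label{prop:M}
There is $M\in\E_r(A[x,w])$ with $Mw=\theta_2$.
\end{proposition}

\begin{proof}
We may assume that $r=2n$, since we can add an identity block. Let $R=A[x,\bar w]$, let $I\subset R$ be the ideal generated by $\bar w$, and put
$$a=\bar w,\qquad b=J\phi(x)\bigl(\phi^{-1}(\phi(x)+\bar w)-x\bigr),\qquad z=(w_{n+1},\ldots,w_{2n})^T.$$
As $\det J\phi=1$, by Suslin's theorem it suffices to find a matrix in $\SL_{2n}(R[z])$ which sends $\binom az$ to $\binom bz$.

Taylor's formula gives $b\equiv a$ modulo $I^2$, so $b=Pa$ for a matrix $P\equiv1$ modulo $I$. Conversely, $a=\phi(x+J\phi(x)^{-1}b)-\phi(x)$, so $a=Qb$ for some $Q\in\Mat_n(R)$. Let $\delta=\det P$ and $\epsilon=1-\delta\in I$. Over $R_\delta$ we have $P^{-1}\equiv1$ modulo $I$, so there is $L\in\Mat_n(R_\delta[z])$ with $La=(P^{-1}-1)z$. The matrix
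$$M_0=\begin{pmatrix}P&0\\-L&P^{-1}\end{pmatrix}$$
solves our problem over $R_\delta[z]$. If $\epsilon=0$ we are done, so assume $\epsilon\ne0$.

For an $n\times n$ matrix $X$, put
$$S(X)=\begin{pmatrix}1&0\\X&1\end{pmatrix},\qquad
W(X)=\begin{pmatrix}1&P\\0&1\end{pmatrix}S(-X)\begin{pmatrix}1&P\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
If $Xb=a$, then $W(X)$ sends $\binom a0$ to $\binom b0$. Also $W(P^{-1})$ is block diagonal, with blocks $P$ and $P^{-1}$.

Since $\epsilon\in I$, there is a row $\xi$ over $R_\epsilon$ with $\xi a=1$. Over $R_{\delta\epsilon}[z]$, the matrix $S(-z\xi Q)M_0S(z\xi)$ is block lower triangular with diagonal blocks $P$ and $P^{-1}$, and it sends $\binom a0$ to $\binom b0$. It therefore equals $W(P^{-1})S(\Lambda)$ for a matrix $\Lambda$ with $\Lambda a=0$. For an indeterminate $T$, define
$$M_T=S(z\xi Q)\;W\bigl((1-T)P^{-1}+TQ\bigr)\;S\bigl((1-T)\Lambda\bigr)\;S(-z\xi).$$
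This lies in $\SL_{2n}(R_{\delta\epsilon}[z,T])$ and sends $\binom az$ to $\binom bz$. At $T=0$ it is the matrix $M_0$ above, with entries in $R_\delta[z]$. At $T=1$ it has entries in $R_\epsilon[z]$.

For $k$ large, choose $c\in\epsilon^kR$ with $1-c\in\delta^kR$. Since $M_T-M_0$ is divisible by $T$, the entries of $M_c$ lie in $R_\delta[z]$. Since $M_T-M_1$ is divisible by $1-T$, they also lie in $R_\epsilon[z]$. The intersection of these two rings is $R[z]$, so $M_c$ is the required matrix.
\end{proof}

\subsection{Translations of $U$}

From now on $w$ stands for $Uv$, and $p=(x,w)$.

\begin{proposition}\label{prop:U}
For $Y\in\Mat_r(A)$, the translation $\tau=\el{U}{Y}$ belongs to $\cH$.
\end{proposition}

\begin{proof}
The entries of $x,w,v$ are algebraically independent, so $R=A[x,w,v]$ is a polynomial ring. The map $\tau$ adds $d=Yv$ to $w$. Put $q=\eta_d(p)$. By \eqref{eq:eta} and \eqref{eq:inv},
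$$\psi^{-1}\tau\psi(x,U,v)=\bigl(x-\bar d,\ M(q)^{-1}(M(p)U+Y),\ v\bigr),$$
and the image of this point under $\pi$ is $q$. The automorphism
$$\lambda(x,U,v)=\bigl(x-\bar d,\ U+C(x,d)Y,\ v\bigr)$$
is a product of elementary ones, and it also satisfies $\pi\lambda(x,U,v)=\eta_d(p)$. Hence $\gamma=\lambda^{-1}\psi^{-1}\tau\psi$ fixes $x$, $v$ and $w$, and it acts on $U$ by
$$U\mapsto GU+V,\qquad G=M(q)^{-1}M(p),\quad V\in\Mat_r(R).$$
The automorphisms $U\mapsto GU+V$ with $G\in\GL_r(R)$ and $V\in\Mat_r(R)$ which fix $x,v,w$ form a group $\Gamma$. Composing two of them multiplies their matrices $G$. We must show that $\gamma\in\EA_N(A)$, and we first treat two special types of elements of $\Gamma$.

\medskip
Type 1) \emph{The maps $U\mapsto U+V$ with $Vv=0$.} The rows of $V$ are relations among the variables $v_1,\ldots,v_r$. So $V$ is an $R$-linear combination of the matrices $K=e_i(v_ke_l-v_le_k)^T$. The action $U\mapsto U+zK$ is a product of elementary automorphisms and fixes $R$. By Lemma~\ref{lem:smith}, a map of type 1 is therefore a product of elementary automorphisms after adding one variable. The same is true with a polynomial ring over $R$ in place of $R$.

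\medskip
Type 2) \emph{The maps $U\mapsto U+abUK_k$}, where $a$ is a column and $b$ is a row over $R$ with $ba=0$, and $K_k=v_k\cdot1-ve_k^T$. We have $K_kv=0$ and $UK_k=v_kU-we_k^T$. So such a map belongs to $\Gamma$, with matrix $G=1+v_kab$. For $l=1,\ldots,r$, consider the action
$$\rho^l_z\colon\ U\mapsto U+z\,ae_l^TK_k.$$
It is of type 1 over $R[z]$, and it fixes the row $bU$ because $ba=0$. Our map is the composite of the $\rho^l_{h_l}$ with $h_l=bUe_l$. By Lemma~\ref{lem:smith}, it is a product of elementary automorphisms after adding two variables.

\medskip
By \eqref{eq:rel}, the matrix $G$ of $\gamma$ lies in $\E_r(R,(v_1,\ldots,v_r))$. It is thus a product of matrices $g\,e_{ij}(v_kf)\,g^{-1}$ with $g\in\E_r(R)$ and $f\in R$. Such a matrix equals $1+v_kab$, where $a=fge_i$ and $b=e_j^Tg^{-1}$ satisfy $ba=0$. Therefore $\gamma$ is a product of maps of type 2 and one map of type 1. The two reserved variables can be reused for each factor, so $\gamma\in\EA_N(A)$.
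\end{proof}

\subsection{Moving $v$}

\begin{proposition}\label{prop:v}
For $1\le j\le r$, the automorphism $\tau=\el{v}{yF\adj(U)e_j}$ belongs to $\cH$.
\end{proposition}

\begin{proof}
Both $\psi$ and $\tau$ fix $y$ and $F$, and $\tau$ adds $d=yF^2e_j$ to $w$. Put $q=\eta_d(p)$. By \eqref{eq:eta} and \eqref{eq:inv}, the automorphism $\psi^{-1}\tau\psi$ replaces $p$ by $q$ and $U$ by $GU$, where $G=M(q)^{-1}M(p)$. The automorphism
$$\lambda(x,U,v,y)=\bigl(x-\bar d,\ U,\ v+yF\adj(U)C(x,d)e_j,\ y\bigr)$$
is a product of elementary ones. Since $U\adj(U)=F\cdot1$, it also replaces $p$ by $\eta_d(p)$. Hence $\gamma=\lambda^{-1}\psi^{-1}\tau\psi$ fixes every element of $R=A[x,w,y,F]$, and it replaces $U$ by $GU$.

We have $q\equiv p$ modulo $F^2R$. By \eqref{eq:rel} and Tits's theorem,
\begin{equation}\label{eq:tits}
G\ \text{ is a product of matrices }\ e_{ik}(fF)\ \text{ with }f\in R.
\end{equation}
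For $i\ne k$ and a new variable $z$, define
$$\beta_z(x,U,v,y)=\Bigl(x,\ e_{ik}(zF)\,U,\ \bigl(1-z\adj(U)e_ie_k^TU\bigr)v,\ y\Bigr).$$
This map fixes $F$. It also fixes $w$, because
$$U\bigl(1-z\adj(U)e_ie_k^TU\bigr)=e_{ik}(-zF)\,U.$$
Since $Fv=\adj(U)w$, a polynomial map which fixes $R$ is determined by its effect on $U$. It follows that $\beta$ is an action of the additive group. By \eqref{eq:tits}, it also follows that $\gamma$ is a product of maps $\beta_f$ with $f\in R$, for various $i$ and $k$. In view of Lemma~\ref{lem:smith}, it remains to write $\hat\beta$ as a product of elementary automorphisms, using one additional variable besides $z$.

The map $\hat\beta$ is the composite of two steps. The first multiplies $v$ by the matrix $1-z\adj(U)e_ie_k^TU$. Its determinant is $1-ze_k^TU\adj(U)e_i=1$, so it lies in $\E_r(A[U,z])$ by Suslin's theorem. The second step is $U\mapsto e_{ik}(zF)U$. It arises from the action $U\mapsto e_{ik}(z')U$, which is a product of elementary automorphisms, by substituting the invariant $zF$ for $z'$. Lemma~\ref{lem:smith} decomposes it using the one additional variable $z'$. Thus $\gamma\in\EA_N(A)$, and $\tau\in\cH$.
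\end{proof}

\end{document}
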